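# Online Allocation with Few Samples at Every Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online resource allocation, requests for $m$ resources arrive in adversarial order, and every resource has budget at least $B$. Faw, Singla and Wang showed that one sample from each of a random $p$-fraction of the request distributions gives a $(1-\epsilon)$-competitive algorithm once $B=\Omega(p^{-1}\epsilon^{-2}\log(m/\epsilon))$. Their theorem gives no guarantee when $pB$ is below $\log m$.

We determine the optimal competitive ratio on both sides of this threshold. For $B\ge\log 2m$ it is $\Theta(\min\{1,\ pB,\ (1+pB)/\log 2m\})$. In particular it has a plateau, on which $\log m$ times more data improves the ratio by only a constant factor. For smaller budgets, the last term is multiplied by $(2m)^{-\Theta(1/B)}$. Above the threshold, the ratio is $1-\Theta(\sqrt{\log(2m)/(pB)})$. We also treat sparse requests, for which the plateau disappears, and generalized load balancing.

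## 1 Introduction

An online allocation algorithm serves a sequence of requests from $m$ limited resources, and cannot revise its decisions. With no information about the future, it cannot guarantee any fixed fraction of the optimal value. A small amount of historical data changes this. In the single-sample prophet model (SSPI), the algorithm first sees one sample from each request distribution [AKW14, GSW25]. In the $p$-Sample model, it first sees a random $p$-fraction of an adversarial input [KNR20, GM26].

Faw, Singla and Wang [FSW26] unified these as the $p$-Preview model. Their main theorem gives a $(1-\epsilon)$-competitive algorithm for budgets $\Omega(p^{-1}\epsilon^{-2}\log(m/\epsilon))$, with an analogous result for load balancing. They also show that, for small $\epsilon$, this is necessary up to the $\log(1/\epsilon)$ term.

The product $pB$ is the share of a budget that is visible in the sample. The theorem needs this share to exceed $\log m$, which fails when data is scarce, even if budgets are large. This leaves the following question.

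> *What is the best competitive ratio for a given number of resources, budget and sampling rate?*

### 1.1 Main Results

Let $\rho(m,B,p)$ be the best competitive ratio in the $p$-Preview model with $m$ resources and budgets at least $B$. Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.1 (Resource allocation).** Let $L=\log_2(2m)$. For all $m\ge1$, $B\ge1$ and $p\in(0,1]$,
$$c\min\Big\{1,\ pB,\ \frac{1+pB}{L}\,2^{-CL/B}\Big\}\ \le\ \rho(m,B,p)\ \le\ C\min\Big\{1,\ pB,\ \frac{1+pB}{L}\,2^{-cL/B}\Big\}.$$
Moreover, if $pB\ge L$, then $1-\rho(m,B,p)=\Theta(\sqrt{L/(pB)})$.

For $B\ge L$ there are thus four regimes. The theorem of [FSW26] concerns the last one.

| Range | Optimal ratio |
|---|---|
| $pB\le 1/L$ | $\Theta(pB)$ |
| $1/L\le pB\le 1$ | $\Theta(1/L)$ |
| $1\le pB\le L$ | $\Theta(pB/L)$ |
| $pB\ge L$ | $1-\Theta(\sqrt{L/(pB)})$ |

The first three rows are also tight in the $p$-Sample model.

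Call an instance *$d$-sparse* if every consumption vector has $\ell_1$-norm at most the integer $d$. Let $\rho^{\rm sp}(d,B,p)$ be the best ratio on such instances, with no limit on $m$.

**Theorem 1.2 (Sparse requests).** Let $L=\log_2(2d)$ and $B\ge8$. Then
$$c\min\Big\{1,\frac{pB}{L}2^{-CL/B}\Big\}\ \le\ \rho^{\rm sp}(d,B,p)\ \le\ C\min\Big\{1,\frac{pB}{L}2^{-cL/B}\Big\},$$
where the second inequality assumes $p\ge e^{-\sqrt d}$. For every $p$ with $pB\ge L$, we have $1-\rho^{\rm sp}(d,B,p)=\Theta(\sqrt{L/(pB)})$.

**Theorem 1.3 (Load balancing).** Consider generalized load balancing on $m$ machines in the $p$-Preview model, with the promise that the expected fractional optimum is at most $B$, where $B\ge1$. The least makespan that can be guaranteed with probability $9/10$ is
$$\Theta\Big(B+\frac{B\log 2m}{1+pB}\Big).$$

Two points remain open. We do not determine the constant in the exponent, which matters when $B=o(L)$. We also do not know whether the first bound of Theorem 1.2 is tight for $p<e^{-\sqrt d}$.

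### 1.2 Our Techniques

**Hiding a worst-case instance from the sample.** The classical halving adversary [ANR95, AAFPW97] forces a loss of $T$ using $2^T$ resources, but a single late sample reveals its choices. We take many independent copies and let each request involve a random half of them. The sample contains about $pBT$ requests, so among $2^{O((1+pB)T)}$ copies, several are missed entirely. Almost every online request involves these copies. This permits $T\approx L/(1+pB)$.

**Two uses of a sample.** When $pB$ is at least a constant, we simulate a large-budget algorithm with inflated budgets and keep a random subset of its decisions. This is the overselling idea of Krysta and Vöcking [KV12]. For smaller $pB$ we use just the largest sampled value. Either the few requests above it carry much of the optimum, or it sets the scale for exponential prices [AAP93, BGN03]. The second case produces the plateau.

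**Charging overflow by value level.** For large budgets, we follow [FSW26] in replaying a random-order rule on the sample, here the prefix LPs of [KRTV18]. A valuable request may be drawn to a resource precisely because the sample underestimates its demand. We therefore bound the overflow of the requests above each value level relative to their own load. A held-out sample then protects them from cheaper requests, through a weighted variant of the rehearsal algorithm [AKW14].

### 1.3 Further Related Work

Dividing a sample between choosing tentative allocations and resolving conflicts appears in [DKLRS24, CD26]. For XOS valuations, one sample achieves the optimal ratio $1/2$ [CZ26, KN26]. Our requests may have complementarities, so those results do not apply. Column sparsity is used in random order by [KRTV18], and $\ell_1$-sparsity is used offline by [CQT19]. For covering problems, the tight dependence on $p$ was found in [HKLNP26].

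## 2 Model and Preliminaries

A request is a finite set of decisions. A decision $\theta$ has a value $v(\theta)\ge0$ and a consumption vector $a(\theta)\in[0,1]^m$. There is always a null decision, with no value and no consumption. The algorithm picks one decision per request and may not exceed any budget.

**Definition 2.1 ($p$-Preview [FSW26]).** An adversary fixes unknown distributions $\mathcal D_1,\dots,\mathcal D_n$, where $pn$ is an integer. For a uniformly random set $S\subseteq[n]$ of size $pn$, the algorithm receives independent samples $\tilde\gamma_t\sim\mathcal D_t$, $t\in S$. Then independent requests $\gamma_t\sim\mathcal D_t$ arrive for $t=1,\dots,n$.

SSPI is the case $p=1$, and $p$-Sample is the case of point masses.

By rescaling consumptions, we assume that all budgets equal $B$. We also assume $n>B$, since otherwise every request can take its best decision. For a collection $U$ of requests, put
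$$\mathsf{Opt}_U(b)=\max\Big\{\sum_{u,\theta}v_u(\theta)x_{u\theta}\ :\ \sum_{u,\theta}a_u(\theta)x_{u\theta}\le b\mathbf 1,\ \ \sum_\theta x_{u\theta}=1\ \ \forall u\in U,\ \ x\ge0\Big\}.$$
We write $\mathsf{Opt}$ for this value on the online requests with $b=B$. An algorithm is $\alpha$-competitive if $\mathbb E[\mathsf{Alg}]\ge\alpha\,\mathbb E[\mathsf{Opt}]$ on every instance with $\mathbb E[\mathsf{Opt}]<\infty$.

Every instance is $m$-sparse. We write $L=\log_2(2d)$, taking $d=m$ when no sparsity is assumed.

**Bins.** For $k\ge0$, a vector $a$ lies in *bin* $(j,k)$ if $2^{-k-1}<a_j\le2^{-k}$. Its *weight* there is $w_{jk}(a)=2^ka_j\in(1/2,1]$. Its weight in other bins is zero, so $a_j=\sum_k2^{-k}w_{jk}(a)$. We have $\sum_k2^{-k}(k+1)=4$, and for $d$-sparse $a$,
$$\sum_{(j,k)\ni a}4^{-L(k+1)}\le\sum_j(a_j/2)^L\le d\,2^{-L}=\tfrac12.\tag{1}$$

**Sampling without replacement.** A convex function of a sample sum has no larger expectation without replacement than with replacement [Hoe63, Theorem 4]. In particular, Chernoff bounds apply to such sums.

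## 3 Resource Allocation below the Threshold

**Theorem 3.1.** On $d$-sparse instances with $B\ge8$, the ratio $\Omega(\min\{1,\frac{pB}{L}e^{-32L/B}\})$ is achievable.

**Theorem 3.2.** With $m$ resources, $B\ge1$ and $pB<8$, the ratio $\Omega(\min\{pB,\frac1L2^{-CL/B}\})$ is achievable.

Theorem 3.1 gives the first inequality of Theorem 1.2. It also gives the first inequality of Theorem 1.1 when $pB\ge8$, and Theorem 3.2 covers the remaining case.

### 3.1 Thinning: Proof of Theorem 3.1

By Theorem 4.1 below, some budget $B^+=C_0L/p$ admits a $1/2$-competitive algorithm. (For $d=m$ this also follows from [FSW26].) We may assume $B<B^+$. Simulate that algorithm with budget $B^+$. Its decisions have expected value at least $\mathbb E[\mathsf{Opt}]/2$.

Let $\beta=B/(2B^+)$ and $\nu=32L/B$. Mark each simulated decision independently with probability $\beta e^{-\nu}$. For a bin $(j,k)$, let $P$ be the weight of the earlier simulated decisions, and $P'$ the weight of the marked ones among them. Execute the current decision if it is marked and each of its bins satisfies
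$$P'\le\beta P+(k+1)B/16.$$

The executed load on any resource is at most
$$\beta B^++\sum_k2^{-k}\big((k+1)B/16+1\big)=3B/4+2\le B.$$

Now condition on the simulation. If $I$ indicates a mark and $w\in[0,1]$, then
$$\mathbb E\,e^{\nu w(I-\beta)}\le\exp\big(\beta e^{-\nu}(e^{\nu w}-1)-\nu\beta w\big)\le1.$$
So the test in bin $(j,k)$ fails with probability at most $e^{-2L(k+1)}\le4^{-L(k+1)}$. By (1), each simulated decision is executed with probability at least $\beta e^{-\nu}/2$. ∎

### 3.2 The Plateau: Proof of Theorem 3.2

Call a decision *large* if $\|a\|_\infty>1/(8L)$, and *small* otherwise. We use the following form of exponential pricing.

**Lemma 3.3.** Suppose all non-null decisions are large and have value at most a known number $\tau$. There is an algorithm that, on every sequence, collects at least $\beta(\mathsf{Opt}-B\tau)$, where $\beta=\Omega(2^{-CL/B}/L)$.

*Proof.* A fractional solution has total mass at most $8mLB$ on large decisions, so $\mathsf{Opt}\le8mLB\tau$.

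If $B<2$, take the first decision worth at least $\tau/(8mL)$ and stop. If there is none, then $\mathsf{Opt}\le B\tau$. Otherwise we collect at least $\mathsf{Opt}/(128m^2L^2)$, which suffices.

If $B\ge2$, let $z=(8m^2L)^{2/B}$. Price a resource with load $\ell$ at $\tau z^\ell/m$, and give each request its utility-maximizing decision. Stop when some load exceeds $B-1$. Let $\Pi$ be the final sum of prices. Since $z^a-1\le a(z-1)$ on $[0,1]$,
$$\Pi\le\tau+(z-1)\cdot\text{revenue}.$$
If we never stop, weak duality gives $\mathsf{Opt}\le\text{utility}+B\Pi$. If we stop, then $\Pi\ge8mL\tau$ and the same inequality holds. The collected value is utility plus revenue, and $B(z-1)\le Bz\ln z=O(L)\,2^{O(L/B)}$. The lemma follows. ∎

The optimum is at most the optimum using only small decisions plus the optimum using only large ones. Small decisions can be scaled up by $8L$, which turns the budget into $8LB$. Theorem 3.1 then earns an $\Omega(pB)$ fraction of their optimum. We give two rules for large decisions, and the final algorithm picks one of these three procedures uniformly at random.

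Let $S'$ be a random subset of $S$ of size $\min\{pn,\lfloor n/2\rfloor\}$, and put $q=|S'|/n$. Then $p/3\le q\le\min\{p,1/2\}$. Ignore the online requests indexed by $S'$.

Define the *pool* $W$ by $W_t=\tilde\gamma_t$ for $t\in S'$ and $W_t=\gamma_t$ otherwise, keeping only large and null decisions. The pool has the law of the online input so restricted, and is independent of $S'$. Fix it, and write $V=\mathsf{Opt}_W(B)$.

Rank the pool by best value, $u_1\ge u_2\ge\cdots$, breaking ties by index. Let $R$ be the first rank in $S'$. Put
$$r=\lfloor1/(4q)\rfloor+1\le1/q,\qquad U=u_1+\dots+u_r.$$

**Rule 1: requests above the best sample.** Mark each request of rank less than $R$ with probability $qB/8$. Give the first $\lfloor B\rfloor$ marked requests their best decisions.

Fix $i\le r$. Then $\Pr[R>i]\ge1-qr\ge1/4$. Given $R>i$, the expectation of $R-i$ is $(n-i+1)/(|S'|+1)\le1/q$. So the expected number of other marked requests is at most $(2/q)(qB/8)\le\lfloor B\rfloor/2$. By Markov's inequality, rank $i$ is served with probability at least $qB/64$. Hence Rule 1 earns at least $qBU/64$.

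**Rule 2: requests below the best sample.** Apply Lemma 3.3 with $\tau=u_R$ to the requests of rank greater than $R$.

We have $\Pr[R\le r]\ge1-e^{-qr}\ge1/5$ and $\mathbb E[\tau\mathbf 1[R\le r]]\le qU$. Given $R=i\le r$, each later rank lies in $S'$ with probability $(|S'|-1)/(n-i)\le q\le1/2$. The ranks after $r$ have fractional optimum at least $V-U$. So, if $U\le V$, Rule 2 earns at least
$$\beta\big((V-U)/10-qBU\big).$$

**Putting everything together.** If $U\ge V/200$, Rule 1 earns $\Omega(pB)V$. Otherwise, since $qB<8$, Rule 2 earns at least $\beta V/20$. Averaging over the pool proves the theorem. ∎

## 4 Resource Allocation above the Threshold

**Theorem 4.1.** On $d$-sparse instances, the ratio $1-750\sqrt{L/(pB)}$ is achievable. This holds even if the requests arrive, with their indices, in an order that depends on all requests, samples and random coins.

### 4.1 Four Lemmas

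For $\eta\in(0,1]$, define
$$\sigma_k=10L(k+1)/\eta,\qquad\delta_k=\eta\,4^{-L(k+1)}.$$
Lemmas 4.2, 4.4 and 4.5 are proved in Appendix A.

**Lemma 4.2 (Relative overflow).** Let $(X_i,Y_i)\in[0,1]^2$ be a finite adapted sequence in which $X_i$ and $Y_i$ have the same conditional mean given the past. Then
$$\mathbb E\Big(\sum X_i-(1+\eta)\sum Y_i-\sigma_k\Big)^+\le\delta_k\,\mathbb E\sum X_i.$$

**Lemma 4.3 (Charging).** Consider a random finite set of items, each with a value and a $d$-sparse vector. Each bin refuses some of its items. Suppose that for every bin $(j,k)$ and every $r\ge0$, among the bin's items of value above $r$, the expected refused weight is at most $A\delta_k$ times the expected weight. Then the items refused by some bin carry at most an $A\eta$ fraction of the expected value.

*Proof.* Weights lie in $(1/2,1]$, so the hypothesis holds for numbers of items with factor $2A\delta_k$. Integrating over $r$ turns numbers into values. Sum over bins and apply (1). ∎

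**Lemma 4.4 (Sampled LP).** Let $U$ be a uniformly random $i$-subset of a fixed collection $W$ of $n$ requests, all $d$-sparse. With $b'=ib/n$,
$$\mathbb E\,\mathsf{Opt}_U(b')\ge\tfrac in\big(1-21\sqrt{L/b'}\big)\mathsf{Opt}_W(b).$$

**The filter.** Items $1,\dots,N$ have fixed weights $w_u\le1$ and are listed by decreasing value. Independently, each is *real* with some probability $\pi$, *held out* with probability $\kappa\pi$, and otherwise absent. Here $\kappa\le1$. Held-out items are known in advance, and real ones arrive online.

Given a quota $K\ge0$, an item is *eligible* if the held-out items before it in the list weigh at most $K$. Put
$$X_u=\kappa w_u\mathbf 1[u\text{ real and eligible}],\qquad Y_u=w_u\mathbf 1[u\text{ held out and eligible}].$$
The filter admits an eligible real item if the admitted set $A$, including this item, satisfies
$$\sum_{u\in A,\,u\ge s}X_u\le(1+\eta)\sum_{u\ge s}Y_u+\sigma_k\quad\text{for all }s.\tag{2}$$
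All other real items are refused. The test needs only the relative order of the items seen so far.

**Lemma 4.5 (Filter).** The admitted weight is at most $((1+\eta)(K+1)+\sigma_k)/\kappa$. For a fixed prefix of the list, let $H$ be its held-out weight, and let $F$ be its refused weight, maximized over arrival orders. Then
$$\kappa\,\mathbb EF\le\mathbb E(H-K)^++3\delta_k\,\mathbb EH.$$

### 4.2 The Algorithm

Set $\eta=50\sqrt{L/(pB)}$. We may assume $\eta<1/15$. Let $q=p/8$, $\kappa=2q$ and $B'=(1-4\eta)B$. Note that $\eta^2qB\ge300L$.

Give each index an independent uniform color in $\{1,2\}$. Independently, give it the role *training* with probability $2q$, the role *held out* with probability $2q$, and otherwise no role. For now, suppose $\tilde\gamma_t$ is available for every index with a role.

We run one copy of the procedure below for each color. For a given copy, indices of its own color are *real*, and only the roles of the other color are used. So each index is independently labelled real, training or held out with probabilities $1/2$, $q$ and $q$. The copy's pool is $W_t=\gamma_t$ for real $t$, and $W_t=\tilde\gamma_t$ otherwise (an unobserved sample if $t$ has no role). The pool has the law of the online input and is independent of the labels.

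For $U\subseteq[n]$, let $x(U)$ be an optimal LP solution on $(W_t)_{t\in U}$ with budget $|U|B'/n$, chosen by a fixed rule.

1. **Tentative decisions.** Draw a uniformly random permutation of $[n]$. Let $U_u$ consist of $u$ and the training indices before it. If $|U_u|\le qn$, draw the tentative decision of $u$ from its distribution in $x(U_u)$, using an independent seed. Otherwise it is null.

2. **Quotas.** Let $N$ be the smaller of $\lfloor qn\rfloor$ and the number of training indices. Let $T_i$ be the set of the first $i$ training indices. Define
$$Z_{jk}=\sum_{i\le N}\frac1i\sum_{u\in T_i}\sum_\theta x_{u\theta}(T_i)\,w_{jk}(a_u(\theta)),\qquad K_{jk}=(1+\eta)^2Z_{jk}+3\sigma_k.$$

3. **Filters.** Each bin $(j,k)$ runs its own filter, with quota $K_{jk}$, on the non-training tentative decisions lying in it. Ties in value are broken by index. A real tentative decision is executed if all its bins admit it.

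### 4.3 Proof of Theorem 4.1

Fix a copy and its pool $W$.

**Feasibility.** The LP constraints give $\sum_k2^{-k}Z_{jk}\le NB'/n\le qB'$. By Lemma 4.5, $\kappa$ times the load on a resource is at most
$$(1+\eta)^3qB'+280L/\eta+4\le(1-\eta)qB+\eta qB.$$
So each copy uses at most $B/2$ of each resource.

**Tentative value.** Given $N$, the first $N$ training indices form a uniformly random ordered sample. The $i$th therefore has expected tentative value $\frac1i\mathbb E\,\mathsf{Opt}_{T_i}(iB'/n)$. Also $\mathbb EN\ge qn-2\sqrt{qn}$. By Lemma 4.4 and $\sum_{i\le N}i^{-1/2}\le2\sqrt{qn}$, the expected training value is at least
$$q\Big(1-\frac2{\sqrt{qn}}-42\sqrt{\frac L{qB'}}\Big)\mathsf{Opt}_W(B')\ge q(1-4\eta)^2\,\mathsf{Opt}_W(B).$$
The tentative decision of an index is independent of its own label. Hence the expected real tentative value is at least $\frac12(1-8\eta)\mathsf{Opt}_W(B)$.

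**Value lost in the filters.** Fix a bin $(j,k)$ and a level $r$, and count only decisions of value above $r$. Let $H$ and $Y$ be the held-out and training weights in the bin. Let $Z\le Z_{jk}$ be the corresponding part of $Z_{jk}$. Both $\mathbb EH$ and $\mathbb EY$ equal $\kappa$ times the expected real weight.

First fix the permutation and the seeds, and reveal the labels in permutation order. Each tentative decision is determined before its label, and the labels training and held out are equally likely. Lemma 4.2 gives
$$\mathbb E(H-(1+\eta)Y-\sigma_k)^+\le\delta_k\mathbb EH.$$

Next fix $N$ and $T_N$, and reveal the training indices and their decisions backwards. Given $T_i$ and everything revealed so far, the $i$th index is uniform in $T_i$. Its expected contribution to $Y$ is thus the $i$th term of $Z$. Lemma 4.2 gives
$$\mathbb E(Y-(1+\eta)Z-\sigma_k)^+\le\delta_k\mathbb EH.$$
Together, these bounds imply $\mathbb E(H-K_{jk})^+\le3\delta_k\mathbb EH$.

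Finally, condition on the permutation, the seeds and the training set. All tentative decisions and quotas are then fixed, and the remaining labels are independent. So Lemma 4.5 applies to the prefix of values above $r$. After averaging, the expected refused weight is at most $6\delta_k$ times the expected real weight, for any choice of arrival order. By Lemma 4.3, the filters lose at most a $6\eta$ fraction of the expected value.

**Putting everything together.** The two copies earn at least $(1-14\eta)\mathbb E[\mathsf{Opt}]$.

It remains to supply the samples. Draw the number $M\sim\mathrm{Bin}(n,p/2)$ of indices with a role. If $M\le pn$, take them to be a random $M$-subset of $S$, which gives the required law. Otherwise reject every request. This failure is independent of the requests, and has probability at most $2/(pn)\le\eta$ by Chebyshev's inequality. The idealized algorithm never earns more than $\mathsf{Opt}$, so we lose at most $\eta\,\mathbb E[\mathsf{Opt}]$. The ratio is at least $1-15\eta$. ∎

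## 5 Application to Load Balancing

In generalized load balancing, every request must choose one of its vectors in $[0,1]^m$, and the goal is to minimize the largest load. In this section, $\mathsf{Opt}$ is the optimal fractional makespan.

*Proof of the upper bound in Theorem 1.3.* We use [FSW26, Corollary 5.4], applied as in their Section 5.2 with constant $\epsilon$ and $\delta$. It says that, given $b\ge\max\{\mathbb E[\mathsf{Opt}],CL/p\}$, an algorithm can achieve makespan $O(b)$ with probability $9/10$. This gives $O(B+L/p)$, which suffices when $pB\ge1$.

For $pB<1$, use the greedy rule of [AAFPW97]. With current loads $\ell_j$, put $y_j=e^{\ell_j/(40B)}$ and choose the vector minimizing $\langle y,a\rangle$. The sum $\Phi=\sum_jy_j$ grows by at most $\langle y,a\rangle/(20B)$. Since $y$ only increases, at the end $\Phi\le m+\Phi\cdot\mathsf{Opt}/(20B)$. With probability at least $9/10$ we have $\mathsf{Opt}\le10B$. Then $\Phi\le2m$, and the makespan is $O(BL)$. ∎

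The matching lower bound is proved at the end of Section 6.1.

## 6 Lower Bounds

We draw instances at random, so by averaging it suffices to consider deterministic algorithms. We append null requests where needed to make $pn$ an integer. Budgets are integers in this section, since rounding $B$ affects only constants.

**Theorem 6.1.** $\rho(m,B,p)=O\big(\frac{1+pB}{L}2^{-cL/B}\big)$.

**Theorem 6.2.** $\rho(1,B,p)\le8pB$, even in the $p$-Sample model.

**Theorem 6.3.** If $pB\ge L$, then $\rho(m,B,p)\le1-c\sqrt{L/(pB)}$.

**Theorem 6.4.** Suppose the ratio $\alpha>0$ is achievable on $d$-sparse instances with budget $B$. Let $Q=\max\{2,\ d/(8\ln(4/\alpha))\}$. Then $\alpha\le128p/(Q^{1/B}-1)$.

Theorems 6.1–6.3, with Sections 3 and 4, complete the proof of Theorem 1.1.

For Theorem 1.2, let $\alpha=\rho^{\rm sp}/2$. Theorem 3.1 and $p\ge e^{-\sqrt d}$ give $\ln(4/\alpha)=O(\sqrt d)$, so $Q\ge(2d)^c$. Now apply Theorem 6.4 and the inequality $e^x-1\ge xe^{x/2}$. The last claim of Theorem 1.2 follows from Theorem 4.1 and from Theorem 6.3 with $m=d$.

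### 6.1 Unseen Gadgets: Proof of Theorem 6.1

**The hard instance.** There are $M$ gadgets. Each gadget $g$ has $2^T$ resources, labelled by $\{0,1\}^T$, and an independent uniformly random secret $s^g\in\{0,1\}^T$. The secrets determine the request distributions.

There are $T$ stages, each with $N$ independent requests of value $1$. A request *involves* each gadget independently with probability $1/k$. To serve a request in stage $h$, one chooses a bit $b_g$ for every involved gadget $g$. This consumes one unit of each resource of $g$ whose label begins with $s^g_1\cdots s^g_{h-1}b_g$.

The hindsight solution chooses $b_g=1-s^g_h$, so that different stages use disjoint resources.

Call a gadget *unseen* if no sampled request involves it. For an unseen gadget, $s^g_h$ is uniform given everything observed through stage $h$. Hence each served request that involves $g$ loads the resource labelled $s^g$ with conditional probability $1/2$.

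Set $T=\lfloor c_0L/(1+pB)\rfloor$ for a small constant $c_0$. We use the Chernoff bound $\Pr[X\ge x]\le2^{-x}$ for $x\ge6\,\mathbb EX$.

**The bound $O((1+pB)/L)$.** This is trivial if $T=0$. Otherwise take
$$k=2,\qquad N=B,\qquad x=(6pB+1)T,\qquad M=\lceil32T2^x\rceil.$$
The instance has $2^{O((1+pB)T)}\le m$ resources, and $\mathsf{Opt}=TB$.

Except with probability $2^{-T}$, the sample has at most $x$ non-null requests. In that case, except with probability $e^{-4T}$, the set $G$ of unseen gadgets has size at least $16T$. Condition on such a sample.

For each $g\in G$, the load on $s^g$ is at most $B$. So in expectation at most $2B$ served requests involve $g$. Summing over $G$, in expectation at most $8B$ served requests involve a quarter or more of $G$. A request involves less than a quarter of $G$ with probability at most $e^{-2T}$. Therefore
$$\mathbb E[\mathsf{Alg}]\le8B+TB(2^{-T}+e^{-4T}+e^{-2T})\le9B,$$
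and the ratio is at most $9/T$.

For the $p$-Sample model, draw each request once and fix it. The same argument applies to the unsampled requests, and the sampled ones add at most $p$ to the ratio. When $B\ge L$, we have $p\le pB/L$, so the bound is unchanged.

**The factor $2^{-cL/B}$.** This factor is constant unless $B\le c_0L/2$, so assume that inequality. Then $T\ge1$. Take
$$k=\lfloor2^{c_0L/B}\rfloor,\quad N=kB,\quad n_0=TN,\quad\pi=k^{-8B}4^{-(6pB+1)T},\quad M=\lceil18B\ln(n_0)/\pi\rceil.$$
The number of resources is $2^{O(B\log k+(1+pB)T)}\le m$.

Except with probability $2^{-Tk}$, the set $S$ contains at most $(6pB+1)Tk$ non-null indices. Fix such an $S$, and fix a set $A$ of $8B$ non-null online indices. Let $G_A$ be the set of unseen gadgets involved in every request of $A$. Since $(1-1/k)^k\ge1/4$, each gadget lies in $G_A$ independently with probability at least $\pi$.

Condition on all involvements. Let $y_{gh}(b)\le B$ be the number of served requests in stage $h$ that choose bit $b$ in gadget $g$. For unseen $g$, these numbers are fixed before $s^g_h$ is revealed. Using $e^{-y}\le1-y/2$ on $[0,1]$, stage by stage, we get
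$$\mathbb E\exp\sum_{g\in G_A}\sum_{h\le T}\Big(\frac{y_{gh}(0)+y_{gh}(1)}{4B}-\frac{y_{gh}(s^g_h)}B\Big)\le1.$$
Feasibility gives $\sum_hy_{gh}(s^g_h)\le B$. So if all of $A$ is served, the exponent is at least $|G_A|$. Thus $A$ is served with probability at most
$$\mathbb E\,e^{-|G_A|}\le e^{-\pi M/2}\le n_0^{-9B}.$$
A union bound over the at most $n_0^{8B}$ sets $A$ gives
$$\mathbb E[\mathsf{Alg}]\le8B+1+n_02^{-Tk}\le10B.$$

Let $\Lambda$ be the largest number of requests in one stage that involve one gadget. The exponential moment of a binomial gives $\mathbb E\Lambda\le\ln(MT)+(e-1)B=O(L)$. In hindsight, every request can be served to the extent $B/(B+\Lambda)$. By Jensen's inequality, $\mathbb E[\mathsf{Opt}]=\Omega(n_0B/L)$. The ratio is therefore
$$O\Big(\frac{L}{BkT}\Big)=O\Big(\frac{2^{-c_0L/(2B)}}T\Big).\qquad∎$$

*Proof of the lower bound in Theorem 1.3.* The bound $\Omega(B)$ is trivial, so assume $T\ge2$. Use the first choice of parameters above, and require every request to be served. The optimal makespan is at most $B$. With probability above $0.7$ there is an unseen gadget $g$. The load on $s^g$ then has mean $TB/4$ and is at most $TB$, so it exceeds $TB/20$ with probability at least $1/5$. Overall, this happens with probability more than $1/10$. ∎

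### 6.2 One Resource: Proof of Theorem 6.2

Let $T=\lfloor1/p\rfloor$, and draw $J\in[T]$ with $\Pr[J\ge h]=2^{1-h}$. Request $h\le T$ needs one unit. Its value is $2^h$ if $h\le J$, and zero otherwise. Then $\mathbb E[\mathsf{Opt}]\ge\mathbb E[2^J]\ge T$.

The sampled indices cut $[T]$ into intervals, at most $1+pT\le2$ of them in expectation. The sample reveals only which interval contains $J$. For each interval, a deterministic algorithm has a fixed list of at most $B$ indices that it accepts while the values stay positive. A listed index $h$ contributes at most $2^h\Pr[J\ge h]=2$ to the expected value. Hence $\mathbb E[\mathsf{Alg}]\le4B$, and the ratio is at most $4B/T\le8pB$. ∎

### 6.3 Large Budgets: Proof of Theorem 6.3

We adapt the hypercube instance of [AWY14, DJSW19, FSW26] so that it covers every $m$ and $p$. Put
$$z=\max\{1,\lfloor\log_2m\rfloor\},\quad h=\max\{4,\lceil\sqrt{8pB/z}\rceil\},\quad g=\lfloor h/(4p)\rfloor,\quad k=hg.$$
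The resources are $\{0,1\}^z$, each with budget $zk\ge B$. A request of type $(\ell,b)$ needs one unit of every resource whose $\ell$th bit is $b$. For each $\ell$, draw $\pi_\ell$ independently and uniformly from $\{\frac12,\frac12-\frac g{2k}\}$.

- The first phase has, for each $\ell$, $g$ requests of type $(\ell,1)$ and value $2$.
- The second phase has, for each $\ell$, $2k$ requests of type $(\ell,1)$, each worth $3$ with probability $\pi_\ell$ and $1$ otherwise. It also has $k$ requests of type $(\ell,0)$ and value $4$.

Let $M_\ell$ be the larger of the accepted amounts of types $(\ell,0)$ and $(\ell,1)$. Feasibility means $\sum_\ell M_\ell\le zk$, so $\mathsf{Opt}\le7zk$.

Let $f_\ell(y)$ be the best value of $k$ requests of type $(\ell,1)$, exactly $y$ of them from the first phase. Suppose the algorithm accepts $y_\ell$ first-phase requests of this type. Its value from coordinate $\ell$ is at most $f_\ell(y_\ell)+4k+3(M_\ell-k)$, because each unit of $M_\ell$ above $k$ gains at most $3$, and each unit below $k$ loses at least $4$. Summing over $\ell$,
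$$\mathsf{Opt}-\mathsf{Alg}\ge\sum_\ell\big(\max_yf_\ell(y)-f_\ell(y_\ell)\big).$$
(If $m=1$, delete resource $0$ and the requests of value $4$. This inequality is then immediate.)

The $\ell$th term is at least $y_\ell$ if at least $k$ requests of type $(\ell,1)$ are worth $3$. It is at least $g-y_\ell$ if at most $k-g$ are. An integer mean of a binomial is a median [KB80]. So each event has probability at least $1/2$ under the corresponding value of $\pi_\ell$, independently of the sample.

The choice $y_\ell$ depends only on the sample. The two laws of the sample have relative entropy at most $2pk(g/k)^2\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Each term therefore has expectation at least $g/8$. The relative loss is at least $1/(56h)=\Omega(\sqrt{L/(pB)})$. ∎

### 6.4 Sparse Requests: Proof of Theorem 6.4

**The hard instance.** Let $\xi=1/(8d)$. Draw a uniformly random chain $[m]=A_1\supset\dots\supset A_T$ with $|A_{i+1}|=|A_i|/(4d)$, and put $A_{T+1}=\emptyset$. Round $i$ has $N_i=\xi|A_i|/d$ independent requests. Each needs a uniformly random $d$-subset of $A_i$ and is worth $1/N_i$. We let $m\to\infty$ through suitable multiples, with all other parameters fixed.

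A request in round $i$ meets $A_{i+1}$ with probability at most $1/4$. It meets another request of its round with probability at most $\xi d=1/8$. The requests that do neither are pairwise disjoint, so $\mathbb E[\mathsf{Opt}]\ge T/2$.

**Serving requests raises a potential.** Let $z=Q^{1/B}$, and let $\ell_j$ denote the load on resource $j$. Let $\Phi_i$ and $\Phi_i'$ be the averages of $z^{\ell_j}$ over $A_i$ at the start and end of round $i$. Both lie in $[1,Q]$, and $Q\le2d$.

Call a request $e$ in round $i$ *light* if $\sum_{j\in e}z^{\ell_j}<d\Phi_i/2$ at the start of the round. If $Q=2$, no request is light. Otherwise, by Chernoff's bound, a request is light with probability at most $e^{-d/(8Q)}=\alpha/4$.

Let $c_i$ be the fraction of the requests in round $i$ that are served and not light. Competitiveness gives $\mathbb E\sum_ic_i\ge\alpha T/4$. Each such request adds at least $(z-1)d\Phi_i/2$ to $\sum_{j\in A_i}z^{\ell_j}$. Hence
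$$\Phi_i'\ge\big(1+\xi(z-1)c_i/2\big)\Phi_i\ge e^{\xi(z-1)c_i/4}\,\Phi_i.$$

**The sample lowers it slowly.** Let $i<T$, and let $F$ be the set of resources appearing in samples from rounds after $i$. The expected number of those samples is at most $\frac43pN_{i+1}$. So $|F|\le2p\xi|A_{i+1}|$ with probability $1-o(1)$.

Condition on $A_1,\dots,A_i$, the entire sample, and the requests through round $i$. This fixes the loads. The conditional law of $A_{i+1}$ is invariant under permutations of $A_i\setminus F$. So $A_{i+1}\setminus F$ is a uniformly random subset of $A_i\setminus F$ of the required size.

The average of $z^{\ell_j}$ over $A_i\setminus F$ is at least $\Phi_i'-Q|F|/|A_i|\ge\Phi_i'-p\xi$. By Chebyshev's inequality, the average over $A_{i+1}\setminus F$ is within $p\xi$ of that average with probability $1-o(1)$. In that case,
$$\Phi_{i+1}\ge(1-2p\xi)^2\Phi_i'\ge e^{-8p\xi}\Phi_i'.$$

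**Putting everything together.** With probability $1-o(1)$,
$$\ln Q\ge\frac{\xi(z-1)}4\sum_ic_i-8p\xi T.$$
Take expectations, let $m\to\infty$, and then let $T\to\infty$. This gives $\alpha(z-1)\le128p$. ∎

## A Missing Proofs

Put $\lambda=\eta/5$ and $\psi(x)=e^{\lambda x}-1-\lambda x\ge0$. Since $e^{2x}-1\ge4^x$ for $x\ge1$,
$$\frac{\eta}{e^{\lambda\sigma_k}-1}\le\delta_k.\tag{3}$$

### A.1 Proof of Lemma 4.2

Let $D_i=X_i-(1+\eta)Y_i$, and let $\mu_i$ be the common conditional mean. As in [FSW26], the inequalities $e^x\le1+x+x^2$ for $x\le1$ and $D_i^2\le X_i+4Y_i$ give
$$\mathbb E[e^{\lambda D_i}\mid\text{past}]\le1-\lambda\eta\mu_i+5\lambda^2\mu_i=1.\tag{4}$$
Define $Q_0=0$ and $Q_i=(Q_{i-1}+D_i)^+$. Since $\psi(x^+)\le\psi(x)$, (4) gives $\mathbb E[\psi(Q_i)\mid\text{past}]\le\psi(Q_{i-1})+\lambda\eta\mu_i$. Thus for every $h$,
$$\mathbb E\,\psi(Q_h)\le\lambda\eta\,\mathbb E\sum_{i\le h}X_i.\tag{5}$$
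We have $\sum_{i\le h}D_i\le Q_h$. By convexity, $(Q_h-\sigma_k)^+\le\psi(Q_h)/\psi'(\sigma_k)$, where $\psi'(\sigma_k)=\lambda(e^{\lambda\sigma_k}-1)$. Now apply (5) and (3). ∎

### A.2 Proof of Lemma 4.4

Set $\eta=7\sqrt{L/b'}$. We may assume $\eta\le1$. Replace each request by one item, whose value and vector are its averages under an optimal solution for $\mathsf{Opt}_W(b)$. These vectors are $d$-sparse. Let $\mu_{jk}$ be the expected weight of $U$ in bin $(j,k)$, so that $\sum_k2^{-k}\mu_{jk}\le b'$.

Each bin lists its sampled items by decreasing value. It refuses an item if the preceding ones weigh more than $(1+\eta)\mu_{jk}+\sigma_k$.

Let $H$ be the bin's sampled weight above a level $r$. The refused weight above $r$ is at most $(H-(1+\eta)\mathbb EH-\sigma_k)^+$. By Hoeffding's comparison and Lemma 4.2 with constant $Y_i$, its expectation is at most $\delta_k\mathbb EH$. By Lemma 4.3, the items refused by no bin keep a $1-\eta$ fraction of the expected value.

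Their load on any resource is at most $(1+\eta)b'+40L/\eta+2\le(1+2\eta)b'$. Scaling them down by $1+2\eta$ leaves a fraction at least $1-3\eta$. ∎

### A.3 Proof of Lemma 4.5

The first claim follows from (2) with $s=1$, since $\sum_uY_u\le K+1$.

Let the prefix be $[1,h]$. Eligibility depends only on earlier labels. So $\kappa$ times the expected ineligible real weight in the prefix equals the expected ineligible held-out weight there. This is at most $\mathbb E(H-K)^+$.

It remains to bound the sum $R$ of $X_u$ over the refused items of the prefix. The pairs $(X_u,Y_u)$ satisfy the hypothesis of Lemma 4.2. Use $D_u$ and $Q_u$ from its proof. Put $X=\sum_{u\le h}X_u$, so that $Q_h\le X$ and $\mathbb EX\le\mathbb EH$. For $h\le y\le N$ and $x\ge0$, define
$$V_y=Q_h+\sum_{h<u\le y}D_u,\qquad\mathcal E_x=\{V_y>x\text{ for all }y,\text{ and }V_N>x+\sigma_k\}.$$

**A bound valid for every order.** Suppose $R>0$, and let $u_0$ be the first refused eligible item in the list. Adding $u_0$ to the final set $A$ violates (2) at some $s\le u_0$. All items counted in $R$ lie in $[s,h]$. Therefore
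$$\sum_{s\le u\le N}D_u>\sigma_k+R-X_{u_0}.$$
For $h\le y<N$, subtract constraint (2) at $y+1$ from the violated constraint. This gives
$$\sum_{s\le u\le y}D_u>R-X_{u_0}.$$
Since $Q_h\ge\sum_{s\le u\le h}D_u$, the event $\mathcal E_x$ holds for all $0\le x\le R-X_{u_0}$. Also, $\mathcal E_x$ implies $x<Q_h$. So for every arrival order,
$$R\le\min\{1,X\}\,\mathbf 1[\mathcal E_0]+\int_0^{Q_h}\mathbf 1[\mathcal E_x]\,dx.\tag{6}$$

**The probability of $\mathcal E_x$.** Condition on the first $h$ labels, and let $0\le x<Q_h$. Stop the process $e^{\lambda(V_y-x)}-e^{-2\lambda}$ when $V_y\le x$. By (4) it is a supermartingale, and it is nonnegative because $D_u\ge-2$. Hence
$$\Pr[\mathcal E_x\mid\text{first }h\text{ labels}]\le\frac{e^{\lambda(Q_h-x)}-1+2\lambda}{e^{\lambda\sigma_k}-1}.$$
So the conditional expectation of the right side of (6) is at most
$$\frac{(1+1/\lambda)\psi(Q_h)+5\lambda X}{e^{\lambda\sigma_k}-1}.$$
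By (5), the numerator has expectation at most $3\eta\,\mathbb EX$. Inequality (3) completes the proof. ∎
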